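\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, fullpage, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tE}{\widetilde{E}}

\title{Classification of equiangular lines\\with fixed angle $\arccos(1/(1+4\cos(2\pi/t)))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the maximum number $N_\alpha(d)$ of equiangular lines in $\R^d$ with angle $\arccos\alpha$, in every dimension $d$, for $\alpha = 1/(1+4\cos(2\pi/t))$ and all but finitely many integers $t$. Apart from finitely many values, these are all the $\alpha > 1/5$ for which $N_\alpha(d)$ ever exceeds $d+1$. Among angles of finite spectral radius order, such a complete answer appears to have been known only for $\alpha = 1/3$, $1/(1+2\sqrt2)$ and $1/5$. We also solve a problem of Gossett, Jiang, Teets and Wellner by characterizing the angles that admit only finitely many exceptional graphs. No proof relies on a computer.
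\end{abstract}

\section{Introduction} \label{sec:intro}

A family of lines through the origin of $\R^d$ is \emph{equiangular with angle $\arccos\alpha$}, where $0<\alpha<1$, if every two of its members meet at that angle. Let $N_\alpha(d)$ be the largest size of such a family, so that $N_\alpha(d)\ge d$. In high dimensions this quantity is governed by
\[
    \lambda = \frac{1-\alpha}{2\alpha}
\]
and by its \emph{spectral radius order} $k$, the least order of a graph with spectral radius $\lambda$. Following work of Jiang and Polyanskii \cite{JP20}, it was proved by Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ21} that, if $k<\infty$ and $d$ is sufficiently large, then
\begin{equation} \label{eqn:generic}
    N_\alpha(d) = \floor*{\frac{k(d-1)}{k-1}}.
\end{equation}

Much less is known when all dimensions are considered. Lemmens and Seidel \cite{LS73} settled $\alpha = 1/3$ in 1973. For $\alpha=1/5$, Neumaier \cite{N89} treated large $d$, Cao, Koolen, Lin and Yu \cite{CKLY22} treated $d \ge 23$, and the last open dimensions were recently resolved by Djaljapayan, Liao and Yu \cite{DLY26}. Gossett, Jiang, Teets and Wellner \cite{GJTW26} settled $\alpha = 1/(1+2\sqrt2)$ by a computer enumeration. To our knowledge, these are the only angles with $k<\infty$ for which $N_\alpha(d)$ has been found for every $d$.

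The values $1/3$ and $1/(1+2\sqrt2)$ are the members $t=6$ and $t=8$ of the family
\[
    \alpha_t = \frac{1}{1+2\lambda_t}, \qquad \lambda_t = 2\cos\frac{2\pi}{t} \qquad (t \ge 5).
\]
The members with $t$ even are exactly the $\alpha>1/5$ with $k<\infty$. Ge and Liu \cite{GL26} proved \eqref{eqn:generic} for $t = 10$ and $t=12$ in an explicit range of dimensions. They also used the cycle $C_t$, with $t/2$ large and odd, to disprove a conjecture of Balla \cite{B21}. We give the complete answer for all but finitely many members of the family. Below, $\varphi$ is Euler's function.

\begin{definition}[Admissible integer]
An integer $t$ is \emph{admissible} if $t \ge 2^{128}$, or if $\varphi(t) \ge 552$ and $t = 2h$ with $h \equiv 0, 1$ or $5 \pmod 8$.
\end{definition}

For example, $2h$ is admissible for every prime $h \equiv 1 \pmod 4$ with $h \ge 557$, and for every power of two $h \ge 1024$.

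\begin{theorem} \label{thm:main}
Let $t$ be admissible, let $\alpha = \alpha_t$, and let $d \ge 1$.
\begin{enumerate}[label=(\alph*)]
    \item If $t = 2h$ with $h$ even, then $N_\alpha(d) = \max(d, \floor{(h+2)(d-1)/h})$.
    \item If $t = 2h$ with $h$ odd, then
    \[
        N_\alpha(d) = \begin{cases}
            d & \text{for } d \le h+1, \\
            d+1 & \text{for } h+2 \le d \le 2h-3, \\
            \max(d+2, \floor{(h-1)(d-1)/(h-2)}) & \text{for } d \ge 2h-2.
        \end{cases}
    \]
    \item If $t$ is odd, then, with $n_t = \floor{2t/(2-\lambda_t) - 2\lambda_t}$,
    \[
        N_\alpha(d) = \begin{cases}
            d & \text{for } d \le t-3, \\
            \max(d, \min(d+2, n_t)) & \text{for } d \ge t-2.
        \end{cases}
    \]
\end{enumerate}
\end{theorem}

The next result concerns the remaining $\alpha > 1/5$. Its first part makes explicit, in this range, a threshold of the form $d > Ck$ due to Ge and Liu (see \cite[Section~1]{GL26}).

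\begin{theorem} \label{thm:other}
\begin{enumerate}[label=(\alph*)]
    \item For every $h \ge 3$, formula \eqref{eqn:generic} holds for $\alpha = \alpha_{2h}$ and all $d \ge \max(276, 4h)$.
    \item For all but finitely many $\alpha > 1/5$ not of the form $\alpha_t$, we have $N_\alpha(d) \le d+1$ for all $d$.
\end{enumerate}
\end{theorem}

Behind these formulas is a classification of line systems in terms of graphs. A graph $G$ has order $\abs{G}$, adjacency matrix $A = A(G)$, spectral radius $\rho(G)$ and \emph{Seidel matrix} $S(G) = J - I - 2A$. Two graphs are \emph{switching equivalent} if, up to relabeling, their Seidel matrices are conjugate by a diagonal $\pm1$ matrix. By van Lint and Seidel \cite{vLS66}, systems of $n$ lines with angle $\arccos\alpha$ that span $\R^r$ correspond to switching classes of graphs of order $n$ for which
\[
    M(G) = S(G) + I/\alpha = J + 2(\lambda I - A)
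\]
is positive semidefinite of rank $r$. We write $\one$ for the all-ones vector and $P_r$ for the path on $r$ vertices. The tree $\tD_{s+2}$ is obtained from $P_{s-1}$ by attaching two leaves at each end.

\begin{theorem} \label{thm:class}
Let $t \ge 2^{128}$ and $\lambda = \lambda_t$. A graph has smallest Seidel eigenvalue $-1/\alpha_t$ if and only if it is switching equivalent to one of the following.
\begin{enumerate}[label=(\roman*)]
    \item A graph of spectral radius $\lambda$ in which at least two components have spectral radius $\lambda$.
    \item The disjoint union of a graph $H$ and a possibly empty graph $R$ with $\rho(R) < \lambda$ and
    \[
        \one^\top(\lambda I - A(R))^{-1}\one \le g/(2-\lambda) - 2,
    \]
    where $(H,g)$ is $(P_{t-1},t)$, $(C_t,t)$ or, for even $t$, $(\tD_{t/2+2}, t/2+2)$.
\end{enumerate}
\end{theorem}

\begin{definition}[Exceptional graph]
A graph is \emph{$\lambda$-exceptional} if its smallest Seidel eigenvalue is at least $-1-2\lambda$ and it is not switching equivalent to a graph of spectral radius at most $\lambda$.
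\end{definition}

The $\sqrt2$-exceptional graphs were enumerated in \cite{GJTW26}, where the authors ask for which $\lambda$ there are only finitely many $\lambda$-exceptional graphs. For $j \ge 2$, put $\gamma_j = \beta_j^{1/2} + \beta_j^{-1/2}$, where $\beta_j$ is the largest root of $x^{j+1} = 1 + x + \dots + x^{j-1}$.

\begin{theorem} \label{thm:finite}
For $\lambda>0$, there are only finitely many $\lambda$-exceptional graphs if and only if $\lambda < \sqrt{2+\sqrt5}$ and $\lambda \notin \{\gamma_2, \gamma_3, \dots\}$.
\end{theorem}

Section~\ref{sec:idea} deduces Theorems~\ref{thm:main}, \ref{thm:other} and~\ref{thm:class} from two propositions. The first is arithmetic and is proved in Section~\ref{sec:conj}. The second describes the large $2$-exceptional graphs and is proved in Section~\ref{sec:exc}. Section~\ref{sec:open} contains the proof of Theorem~\ref{thm:finite} and a discussion of the angles that we leave open.

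\section{Proof of main theorem} \label{sec:idea}

We call $G$ a \emph{Smith graph} if $\rho(G) \le 2$, and we use Smith's classification and the spectra of these graphs (see \cite[Section~3.1.1]{BH12}). The connected graphs with $\rho<2$ are the \emph{Dynkin graphs} $P_{s-1}$, $D_{s+1}$, $E_6$, $E_7$, $E_8$. Their \emph{Coxeter numbers} are $c = s, 2s, 12, 18, 30$, and $\rho = 2\cos(\pi/c)$. The connected graphs with $\rho = 2$ are $C_s$, $\tD_{s+2}$, $\tE_6$, $\tE_7$, $\tE_8$. We call the six graphs $E_r$, $\tE_r$ \emph{sporadic}. A positive eigenvalue of a connected Smith graph has multiplicity at most $2$.

For any graph $G$, define the rational function
\[
    f_G(x) = \one^\top (A - xI)^{-1} \one \in \mathbb{Q}(x).
\]
It is additive over components. Its poles are the eigenvalues whose eigenspaces are not orthogonal to $\one$. The following lemma collects standard observations (compare \cite{JTYZZ21,CKLY22,GL26}).

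\begin{lemma} \label{lem:kernel}
Let $\lambda>0$, and let $m$ be the nullity of $M = M(G)$.
\begin{enumerate}[label=(\alph*)]
    \item If $\rho(G) \le \lambda$, then $M \succeq 0$ and $m = \max(0, l-1)$, where $l$ is the number of components of spectral radius $\lambda$.
    \item If $\rho(G) > \lambda$, then $M \succeq 0$ if and only if $A$ has exactly one eigenvalue greater than $\lambda$, the number $\lambda$ is not a pole of $f_G$, and $f_G(\lambda) \ge 2$. In that case exactly one component $H$ has $\rho(H) \ge \lambda$, and $m$ is the multiplicity of $\lambda$ as an eigenvalue of $H$, plus one if $f_G(\lambda) = 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\ker M = \one^\perp \cap \ker(\lambda I - A)$, and the Perron--Frobenius theorem applies.

In (b), let $v \ge 0$ be an eigenvector for $\rho(G)$, and suppose $M \succeq 0$. Let $y \perp v$ be an eigenvector with eigenvalue at least $\lambda$. Testing $M$ on $y - (\one^\top y/\one^\top v)v \in \one^\perp$ shows that the eigenvalue is $\lambda$ and that $\one^\top y = 0$. So the first two conditions are necessary.

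Now assume these two conditions. No component has spectral radius exactly $\lambda$, so $H$ is unique. The space $E = \ker(\lambda I - A)$ lies in $\ker M$. The restriction $B$ of $\lambda I - A$ to $E^\perp$ is invertible and has exactly one negative eigenvalue. Hence the restriction of $M/2$ to $E^\perp$ has at most one nonpositive eigenvalue, and its determinant is $(1 - f_G(\lambda)/2)\det B$. The remaining claims follow.
\end{proof}

Part (a) gives the usual construction: for $d \ge k$, take $\floor{(d-1)/(k-1)}$ copies of a graph of order $k$ and spectral radius $\lambda$, and add isolated vertices. This yields $\floor{k(d-1)/(k-1)}$ lines in $\R^d$. Conversely, $n$ lines in $\R^d$ have $m \ge n-d$, so
\begin{equation} \label{eqn:count}
    n \ge k(m+1) \quad\text{implies}\quad n \le \floor{k(d-1)/(k-1)}.
\end{equation}

\begin{lemma} \label{lem:formulas}
Put $x = 2\cos\theta$ and $g_Y(\theta) = (2-x)f_Y(x)$. Then
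\begin{align*}
    g_{C_s} &= s, & g_{P_{s-1}} &= s - \cot\tfrac\theta2\tan\tfrac{s\theta}2, \\
    g_{\tD_{s+2}} &= s+2+\tan\tfrac\theta2\cot\tfrac{s\theta}2, & g_{D_{s+1}} &= s+1-\frac{\sin\theta + \sin s\theta}{\sin\theta\cos s\theta}.
\end{align*}
Consequently, suppose that $\lambda>0$ is the second largest eigenvalue of a connected nonsporadic Smith graph $H$ and is not a pole of $f_H$. Then $\lambda = \lambda_t$ for some $t$, and $H$ is $P_{t-1}$, $C_t$ or $\tD_{t/2+2}$. In these three cases, $\lambda$ has multiplicity $1$, $2$, $1$, and $(2-\lambda)f_H(\lambda)$ equals $t$, $t$, $t/2+2$.
\end{lemma}

\begin{proof}
The formula for $C_s$ is clear. The other three graphs consist of a path with vertices $1, \dots, s-1$ and a pair of leaves at neither end, at the first end, or at both ends. For $P_{s-1}$, $D_{s+1}$ and $\tD_{s+2}$ respectively, let $y_i$ be
\[
    \frac{1}{2-x}\Big(1 - \frac{\cos (i-\frac s2)\theta}{\cos\frac{s\theta}2}\Big), \quad
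    \frac{1}{2-x}\Big(1 - \frac{\cos i\theta}{\cos s\theta}\Big) - \frac{\sin(s-i)\theta}{2\sin\theta\cos s\theta}, \quad
    \frac{1}{2-x} + \frac{\cos(i-\frac s2)\theta}{2\sin\theta\sin\frac{s\theta}2}.
\]
Give vertex $i$ the value $y_i$, and give each attached leaf the value $y_0/2$ or $y_s/2$ according to its end. This solves $(A-xI)y = \one$, and summing the entries gives the formulas.

The second eigenvalues of $P_{s-1}$, $C_s$, $\tD_{s+2}$ and $D_{s+1}$, when positive, are $2\cos(2\pi/s)$, $2\cos(2\pi/s)$, $2\cos(\pi/s)$ and $2\cos(3\pi/2s)$. By the formulas, only the last is a pole.
\end{proof}

We now state the two propositions on which the proof rests.

\begin{proposition} \label{prop:conj}
Let $t$ be admissible and $\lambda = \lambda_t$. Let $G$ be a Smith graph with exactly one component $H$ of spectral radius at least $\lambda$, and suppose $f_G(\lambda) = 2$. Then $t = 2h < 2^{128}$ with $h$ odd, $H = D_h$, and $\abs{G} \ge h+3$.
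\end{proposition}

\begin{proposition} \label{prop:exc}
The largest order of a $2$-exceptional graph is $2486$. Moreover, every $2$-exceptional graph of order at least $277$ is switching equivalent to a graph $G$ of maximum degree $3$ with the following property. For some $(z,c) \in \{(5,12), (3,18), (2,31)\}$, there is a set $Z$ of at most $z$ vertices such that every component of $G-Z$ is a Dynkin graph with Coxeter number at most $c$.
\end{proposition}

The link between the two is the rational matrix $T = A - J/2$. Since $M = 2(\lambda I - T)$, every Galois conjugate of $\lambda$ is an eigenvalue of $T$ with multiplicity $m$. This use of conjugates goes back to Neumann (see \cite{LS73}) and also appears in \cite{JP20}.

\begin{lemma} \label{lem:nullity}
Let $G$, $z$, $c$ be as in Proposition~\ref{prop:exc}, let $\lambda = 2\cos(\pi/h)$ with $h \ge 3$, and suppose that $M(G) \succeq 0$ has nullity $m$. Then $m \le 3z$, and $m \le z$ if $h > c$. Moreover $m\nu \le z$, where $\nu$ is the number of positive integers $j < h/c$ with $\gcd(h-j, 2h) = 1$.
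\end{lemma}

\begin{proof}
The nullity of $M(G-Z)$ is at least $m-z$. If $h>c$, it is $0$ by Lemma~\ref{lem:kernel}(a). In general, the components of $G-Z$ with $\rho \ge \lambda$ all lie in one component of $G$, so there are at most $2z+1$ of them. Lemma~\ref{lem:kernel} then bounds the nullity of $M(G-Z)$ by $\max(2z,3) = 2z$.

For vectors $y \perp \one$ that vanish on $Z$, we have $y^\top Ty \ge -2\cos(\pi/c)\,y^\top y$. So $T$ has at most $z+1$ eigenvalues below $-2\cos(\pi/c)$. One of them is below $-2$, because $\one^\top T\one/\abs{G} \le 3 - \abs{G}/2$. The conjugates $-2\cos(j\pi/h)$ counted by $\nu$ supply $m\nu$ more.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:class} assuming Propositions~\ref{prop:conj} and~\ref{prop:exc}]
Let $\lambda = \lambda_t$, and let $G$ be a graph of order $n$ such that $M(G) \succeq 0$ has nullity $m \ge 1$. The degree of $\lambda$ is $\varphi(t)/2 \ge 276$, and all its conjugates lie in $(-2,2)$. Since $\tr T^2 = n^2/4 > 4n$, the matrix $T$ has a further eigenvalue. Hence $n > \varphi(t)/2$.

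We claim that $G$ is switching equivalent to a Smith graph. Otherwise $G$ is $2$-exceptional, because $\lambda<2$. If $t \ge 2^{128}$, this contradicts $n > 2486$. If not, then $t = 2h$ with $h \ge 552$, and by Lemma~\ref{lem:nullity} it suffices to show that $\nu > z$.
\begin{itemize}
    \item Let $h$ be odd. The values $j = 2,4,8,16$ suffice when $z \le 3$. When $z = 5$, add $j = 32$ and one more value: $64$ if $h > 768$, and otherwise one of $6, 10, 14, 22$ that is coprime to $h$.
    \item Let $8 \mid h$. We use $j = 1$ and the primes $q_1 < q_2 < \cdots$ not dividing $h$, and we need $q_z < h/c$. If $h$ has at most four prime factors, then $q_2 \le 13$, $q_3 \le 17$ and $q_5 \le 23$. If it has $\omega \ge 5$ prime factors and $p$ is the $\omega$-th prime, then $h \ge 840p$, while $q_z < 2^zp$ by Bertrand's postulate. Both cases give $q_z < h/c$.
\end{itemize}

So we may assume that $G$ is a Smith graph. The degree of $\lambda$ is too large for it to be an eigenvalue of a sporadic graph. By Lemmas~\ref{lem:kernel} and~\ref{lem:formulas} and Proposition~\ref{prop:conj}, one of the following holds.
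\begin{enumerate}[label=(\roman*)]
    \item $\rho(G) = \lambda$, the integer $t$ is even, and $n \ge k(m+1)$.
    \item $H$ is $P_{t-1}$, $C_t$ or $\tD_{t/2+2}$, with $m = 1$, $2$ or $1$ respectively.
    \item $t = 2h < 2^{128}$ with $h$ odd, $H = D_h$, $m = 1$ and $n \ge h+3$.
\end{enumerate}
Together with the criterion in Lemma~\ref{lem:kernel}, this proves Theorem~\ref{thm:class}. We turn to the three parts of Theorem~\ref{thm:main}.

(a) Here $k = h/2+1$, attained by $D_{h/2+1}$. The graphs in (ii) have at least $2h-1$, $2h$ and $h+3$ vertices, so they also satisfy $n \ge k(m+1)$. Now apply \eqref{eqn:count} and the usual construction.

(b) Here $k = h-1$. By the list, $m \ge 1$ forces $n \ge h+3$, while $m \ge 2$ forces $n \ge 2h$, and $m \ge 3$ forces $n \ge k(m+1)$. Thus $d+1$ lines in $\R^d$ require $d \ge h+2$, and $d+2$ lines require $d \ge 2h-2$. Any larger number of lines obeys \eqref{eqn:count}. For the lower bound, add at most $h$ isolated vertices to $\tD_{h+2}$ or to $C_{2h}$. Then $f_G(\lambda) \ge h/(2-\lambda) - h/\lambda > 2$, so $M(G) \succeq 0$. This gives $d+1$ lines for $h+2 \le d \le 2h-3$, and $d+2$ lines for $2h-2 \le d \le 3h-6$. For larger $d$, the usual construction gives at least $d+2$ lines.

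(c) Only $H = P_{t-1}$ and $H = C_t$ occur, so $m \le 2$ and $n - m \ge t-2$. Every other component $Y$ satisfies
\[
    -f_Y(\lambda) = \sum_{i \ge 0} \one^\top A(Y)^i \one/\lambda^{i+1} \ge \abs{Y}/\lambda,
\]
with equality for an isolated vertex. Hence $f_G(\lambda) \ge 2$ implies $n \le t + \lambda(t/(2-\lambda) - 2)$, that is, $n \le n_t$. The cycle $C_t$ with isolated vertices attains $m = 2$ for every $n$ with $t \le n \le n_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other} assuming Proposition~\ref{prop:exc}]
(a) We have $k \le h-1$, and $k \le h/2+1$ for even $h$. Suppose there are $n > d$ lines in $\R^d$, so that $n \ge \max(277,4h)$. By \eqref{eqn:count}, it suffices to show $n \ge k(m+1)$. This is clear if $m \le 3$. For a Smith graph with $m > 3$, it follows from Lemma~\ref{lem:kernel}.

For a $2$-exceptional graph we use Lemma~\ref{lem:nullity}. If $h \le c$, then $k(m+1) \le (c-1)(3z+1) \le 210$. If $h > c$, then $m \le z$, so only $(z,c) = (5,12)$ remains. Here $6k \le n$ when $h \le 47$ or $h$ is even. For odd $h \ge 49$, the values $j = 2,4$ give $\nu \ge 2$, and so $m \le 2$.

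(b) Discard the finitely many $\alpha$ for which $-1/\alpha$ is a Seidel eigenvalue of a graph of order at most $2486$. A graph with $M \succeq 0$ and $m \ge 2$ is then switching equivalent to a Smith graph. In Lemma~\ref{lem:kernel}(a), this forces $\lambda = \lambda_{2c}$ for some $c$. In Lemma~\ref{lem:kernel}(b), it forces $\lambda$ to be an eigenvalue of $H$ that is not a pole. Then $-1/\alpha$ is a Seidel eigenvalue of $H$, so $H$ is not sporadic, and $\lambda = \lambda_t$ by Lemma~\ref{lem:formulas}.
\end{proof}

\section{Galois conjugates} \label{sec:conj}

The equation $f_G(\lambda) = 2$ passes to all conjugates of $\lambda$. We show that $f_G$ is too large at suitable conjugates just below $0$. Say that $P_{s-1}$, $D_{s+1}$ and $\tD_{s+2}$ have \emph{index} $s$, so that each has at most $s+3$ vertices. With $\{\cdot\}$ denoting the fractional part, put
\[
    e_s(\theta) = \frac{1}{1 - \{2s\theta/\pi\}}.
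\]

\begin{lemma} \label{lem:window}
Let $\pi/2 < \theta \le \pi/2 + 0.006$, and let $Y$ be a connected Smith graph such that $x = 2\cos\theta$ is not a pole of $f_Y$. If $Y$ has index $s$, then $g_Y(\theta) \ge s - 1.3e_s(\theta)$. If $Y$ is a cycle, is sporadic, or has index $s$ with $e_s(\theta) \le 2$, then $g_Y(\theta) \ge \abs{Y}/4$.
\end{lemma}

\begin{proof}
Put $\psi = s\theta/2$ and $p_\pm = (1/\sin\theta \pm 1)/2$. We can rewrite
\[
    g_{D_{s+1}} = s + 1 - p_+\tan(\psi + \pi/4) + p_-\cot(\psi + \pi/4).
\]
Each of $\tan\psi$, $-\cot\psi$, $\tan(\psi+\pi/4)$ and $-\cot(\psi+\pi/4)$ has the form $\cot(a\pi/4 - \psi)$ with $a \in \mathbb{Z}$. The distance from $\psi$ to the next larger multiple of $\pi/4$ is $\pi/(4e_s)$. So each of these quantities, when finite, is at most $4e_s/\pi$. The coefficients $\cot(\theta/2)$, $\tan(\theta/2)$ and $p_+ + p_-$ are all less than $1.01$. Therefore
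\[
    g_{P_{s-1}} \ge s - 1.3e_s, \qquad g_{D_{s+1}} \ge s+1-1.3e_s, \qquad g_{\tD_{s+2}} \ge s+2-1.3e_s.
\]
When $e_s \le 2$, these bounds are at least $\abs{Y}/4$, except for $P_1$ and $P_2$. Those two have $g_Y = (2-x)/(-x)$ and $g_Y = 2(2-x)/(1-x)$, both greater than $1$. For a cycle, $g_Y = \abs{Y}$.

Finally, let $Y$ be sporadic and put $b = (A-2I)\one$, so that $\one^\top b = -2$ and $b^\top b = 4$. From $(A-xI)\one = b + (2-x)\one$ we obtain
\[
    g_Y = \abs{Y} + \frac{2 + b^\top(A-xI)^{-1}b}{2-x}.
\]
The negative eigenvalues of the sporadic graphs are at most $-2\cos(13\pi/30) < -0.415$, and $-0.012 \le x < 0$. Hence $b^\top(A-xI)^{-1}b \ge -10$, and $g_Y \ge \abs{Y} - 4 \ge \abs{Y}/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
The function $f_G - 2$ vanishes at each conjugate $x = 2\cos\theta$ of $\lambda$. Thus $\abs{G} \ge \varphi(t)/2$, no conjugate is a pole for any component $Y$ of $G$, and
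\begin{equation} \label{eqn:sum}
    \sum_Y g_Y(\theta) = 2(2-x).
\end{equation}
Suppose that, over some nonempty set of conjugates in the range of Lemma~\ref{lem:window}, every $g_Y$ has average at least $\abs{Y}/4$. Then \eqref{eqn:sum} gives $\abs{G} \le 16$, a contradiction. We look for such a set.

\medskip\noindent\emph{Case 1: $t \ge 2^{128}$.} Put $Q = t^{1/6}$ and $L = 1 + \log_2 t$, so that $Q \ge 150L^2$. Let $\theta_j = 2\pi j/t$, and let $W$ be the set of integers $j$ with $t/4 < j \le t/4 + Q^5$. These angles lie in the range of Lemma~\ref{lem:window}, and
\[
    e_s(\theta_j) = \frac{1}{1 - \{s(4j-t)/t\}}, \qquad 0 < s(4j-t)/t \le 4s/Q.
\]
If $t$ has $\omega$ prime factors, then $\varphi(t)/t \ge 1/(\omega+1) \ge 1/L$ and $2^\omega \le 2\sqrt t$. By inclusion--exclusion, at least $Q^5/L - 2Q^3$ members of $W$ are coprime to $t$. We consider three ranges of $s$.

If $s \le Q/8$, then $e_s(\theta_j) \le 2$ for every $j \in W$.

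If $Q/8 < s \le Q^2$, the numbers $s(4j-t)/t$ for $j \in W$ form a progression with difference $4s/t$. It meets at most $4s/Q + 1 \le 12s/Q$ intervals $[a,a+1)$ with $a \in \mathbb{Z}$. Discard the last $j$ in each such interval. The $i$-th term before the last one has $e_s \le t/(4si)$. So the sum of $e_s(\theta_j)$ over the remaining $j \in W$ is at most
\[
    \frac{12s}{Q} \cdot \frac{t}{4s} \cdot L = 3Q^5L.
\]
Over all $s$ in this range, at most $12Q^3$ values of $j$ are discarded.

If $s > Q^2$, we sum over all residues $j$ modulo $t$. With $t' = t/\gcd(4s,t)$, the sum of $e_s(\theta_j)$ is $(t/t')\sum_{i=1}^{t'} t'/i \le Q^6L$.

Let $W'$ consist of the members of $W$ that are coprime to $t$ and were never discarded. Then $\abs{W'} \ge Q^5/L - 14Q^3 \ge Q^5/(2L)$. The average of $e_s$ over $W'$ is at most $6L^2 \le s/3$ in the second range, and at most $2QL^2 \le s/3$ in the third. In both ranges, a component of index $s$ has average $g_Y$ at least $s/2 \ge \abs{Y}/4$. Lemma~\ref{lem:window} covers all other components, so $W'$ gives the desired contradiction.

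\medskip\noindent\emph{Case 2: $t = 2h < 2^{128}$.} Put $\ell = h$ if $h \equiv 1 \pmod 4$, and $\ell = h/2$ if $8 \mid h$. Then $\ell \ge 276$. We use the single angle
\[
    \theta = \frac\pi2 + \frac{\pi}{2\ell} = \frac{j\pi}{h},
\]
where $j = (h+1)/2$ or $j = h/2+1$ respectively. In both cases $j$ is coprime to $2h$. We have $e_s = \ell/r$, where $r \in \{1,\dots,\ell\}$ and $r \equiv -s \pmod \ell$.

If $s \le \ell/2$, then $e_s \le 2$. If $s > \ell/2$ and $s \ne \ell-1$, then one of the following holds: $r \ge 4$; or $r \in \{2,3\}$ and $s \ge \ell-3$; or $r = 1$ and $s \ge 2\ell-1$. In each case $1.3e_s \le 3(s-1)/4$, so $g_Y \ge \abs{Y}/4$.

If $s = \ell-1$, then $s\theta/2 = \ell\pi/4 - \pi/(4\ell)$. Lemma~\ref{lem:formulas} gives $g_Y \ge s-1$, except when $Y = D_h$ with $h$ odd, or $Y = \tD_{h/2+1}$ with $8 \mid h$. So one of these two graphs is a component of $G$. Its spectral radius exceeds $\lambda$, so it is $H$.

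Suppose $H = \tD_{h/2+1}$. Then $-\lambda$ is a conjugate of $\lambda$. The index $s = h/2-1$ is odd, so
\[
    g_H(\pi - \pi/h) = s + 2 + \cot\frac{\pi}{2h}\tan\frac{s\pi}{2h} > s,
\]
and $f_H(-\lambda) > s/4 > 2$. Every other component has $A(Y) + \lambda I \succ 0$, and so $f_Y(-\lambda) > 0$. This contradicts $f_G(-\lambda) = 2$.

Hence $H = D_h$, and $f_H(\lambda) > g_H(\pi/h) = h + 2/\cos(\pi/h)$. If $\abs{G} \le h+2$, the other components contribute at least $-2/(\lambda-1)$ to $f_G(\lambda)$, so $f_G(\lambda) > 2$. Therefore $\abs{G} \ge h+3$.
\end{proof}

\section{Structure of exceptional graphs} \label{sec:exc}

In this section $\lambda = 2$, and $G$ is a graph of order $n$ with $M = S(G) + 5I \succeq 0$. Neumaier \cite{N89} claimed without proof that his method for $\alpha = 1/5$ works from a threshold between $2486$ and $45374$; see \cite{CKLY22}. Proposition~\ref{prop:exc} shows that the lower value is the exact bound for exceptional graphs.

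We first bound the degrees by Balla's projection method \cite{B21}, as is done for other angles in \cite{GL26}.

\begin{lemma} \label{lem:degree}
If $n \ge 277$, then $G$ is switching equivalent to a graph of maximum degree at most $17$.
\end{lemma}

\begin{proof}
Let $v_1, \dots, v_n$ have Gram matrix $M$, let $\mu$ be the largest eigenvalue of $M$, and put $N = n+24$. Take a unit eigenvector $e$ of $\sum_i v_iv_i^\top$ for $\mu$, and switch so that $a_i = \langle v_i, e\rangle \ge 0$ for all $i$. Then $\sum_i M_{ji}a_i = \mu a_j$ and $\sum_i a_i^2 = \mu$.

The matrices $v_iv_i^\top$ have Gram matrix $24I+J$, whose inverse is $(I - J/N)/24$. The matrix $(ev_j^\top + v_je^\top)/2$ has squared norm $(5+a_j^2)/2$, and its inner product with $v_iv_i^\top$ is $a_iM_{ij}$. Projecting it onto the span of the $v_iv_i^\top$ gives $\mu + 24a_j^2 - \mu^2a_j^2/N \le 12(5+a_j^2)$, that is,
\begin{equation} \label{eqn:balla}
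    (\mu^2/N - 12)\,a_j^2 \ge \mu - 60.
\end{equation}
Summing over $j$ shows that $p(\mu) \ge 0$, where $p(x) = x^3/N - 12x - n(x-60)$ is convex for $x>0$. We have $\mu \ge \tr M^2/\tr M = N/5 > 60$. Also
\[
    p(60) = 216000/N - 720 < 0, \qquad p(n-20) = 3840 - 16N - 85184/N < 0.
\]
Hence $\mu > n-20$.

Since $\mu \le n+4$, we have $\mu^2/N \le \mu^2/(\mu+20) \le \mu-18$. By \eqref{eqn:balla}, every $a_j$ is at least $a = \sqrt{(\mu-60)/(\mu-30)}$, and $\mu/a^2 \le \mu+40$. The identity $2\sum_{i \sim j} a_i = \sum_i a_i - (\mu-4)a_j$ now yields
\[
    2\deg j \le \sqrt{n\mu}/a - \mu + 4 \le (n + \mu/a^2)/2 - \mu + 4 \le 34. \qedhere
\]
\end{proof}

For a graph $R$ with $\rho(R) < 2$, put $\kappa(R) = \one^\top(2I - A(R))^{-1}\one$. A Dynkin graph of order $r$ and Coxeter number $c$ has $\kappa = rc(c+1)/12$, by the Freudenthal--de Vries formula. In particular $\kappa(R) \ge \abs{R}/2$. For a subgraph $F$, let $N(F)$ be the set of vertices outside $F$ with a neighbor in $F$, and let $N[F] = V(F) \cup N(F)$.

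\begin{lemma} \label{lem:budget}
Let $y$ be a vector supported on $F$ with $q = y^\top(A-2I)y > 0$, and put $\beta = (\one^\top y)^2/q$. Then every induced subgraph $R$ of $G - N[F]$ has $\rho(R) < 2$ and $\kappa(R) \le \beta-2$. In particular,
\begin{equation} \label{eqn:order}
    n \le \abs{N[F]} + 2\beta - 4.
\end{equation}
\end{lemma}

\begin{proof}
Since $y^\top My \ge 0$, we have $\beta \ge 2$. For $y'$ supported on $R$, the inequality $(y^\top My')^2 \le (y^\top My)(y'^\top My')$ simplifies to
\[
    (\one^\top y')^2 \le (\beta-2)\,y'^\top(2I-A)y'.
\]
Apply this first to a nonnegative eigenvector for $\rho(R)$, and then to $y' = (2I-A(R))^{-1}\one$.
\end{proof}

When $y \ge 0$, additional edges among the vertices of $F$ only decrease $\beta$, so $F$ need not be induced.

Our main test graphs are the following. Let $X$ be connected with $\rho(X) = 2$. Let $\delta$ be its positive eigenvector with least entry $1$, and let $\delta_o = 1$. Then $X-o$ is a Dynkin graph, say of order $r$, with Coxeter number $c = \one^\top\delta$. Form $X^+$ by attaching a new leaf $w$ at $o$, and let $\one_w$ be the indicator vector of $w$. Put
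\[
    y = (2c+1)\delta - u + c\one_w, \qquad u = (2I - A(X-o))^{-1}\one,
\]
extending vectors by zero. Then $(A(X^+) - 2I)y = \one$, and therefore
\begin{equation} \label{eqn:beta}
    \beta = q = \one^\top y = c(c+1)(24-r)/12.
\end{equation}
These values agree with the table of forbidden graphs in \cite{CKLY22}. The vector $y$ is positive when $X$ is a cycle of length at most $8$, since then $u \le c^2/8$ entrywise. In all other uses below, $X^+$ is induced.

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Let $G$ be $2$-exceptional with $n \ge 277$, switched as in Lemma~\ref{lem:degree}. By Lemma~\ref{lem:kernel}, one component $H$ has $\rho(H) > 2$, and all others are Dynkin graphs. A \emph{branch vertex} is a vertex of degree $3$.

\medskip\noindent\emph{Step 1: local structure.} We exclude five configurations in turn by \eqref{eqn:order}.
\begin{itemize}
    \item A vertex of degree at least $5$. On $K_{1,5}$, put weight $2$ on the center and $1$ on the leaves. Then $\beta \le 49/2$ and $n \le 108+45$.
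    \item A cycle of length at most $8$. A shortest cycle $X$ is induced and differs from $H$, so $H$ contains $X^+$. Then $\beta \le 102$ and $n \le 45+200$.
    \item A vertex of degree $4$. Then $H$ contains $\tD_4^+$, so $\beta = 70$ and $n \le 30+136$.
    \item Two adjacent branch vertices. Then $H$ contains $\tD_5^+$, so $\beta = 114$ and $n \le 28+224$.
    \item A path $v_1 \dots v_5$ in which $v_1$, $v_3$, $v_5$ are branch vertices. Put weight $2$ on the path and $1$ on its five other neighbors. Then $\beta = 225/2$ and $n \le 40+221$.
\end{itemize}
In particular, $H$ has maximum degree $3$ and girth at least $9$. So every subtree of diameter at most $7$ is induced, and two branch vertices at distance $\ell \le 4$ yield a copy of $\tD_{\ell+4}$. Also, if $H$ contains no $\tE_6$, then every branch vertex is adjacent to a leaf of $H$.

\medskip\noindent\emph{Step 2: $H$ contains a graph from the following table.} Let $X$ be the first such graph. The row $\ell_0$ is a lower bound on the distance between branch vertices of $H$, which follows from Step 1 and the choice of $X$.
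\begin{center}
\begin{tabular}{c|ccccc}
    $X$ & $\tD_6$ & $\tD_7$ & $\tE_6$ & $\tD_8$ & $\tE_7$ \\
    \hline
    $\ell_0$ & 2 & 3 & 4 & 4 & 5 \\
    $\beta$ & 165 & 221 & 234 & 280 & 484.5 \\
    bound on $\abs{N(X^+)}$ & 4 & 4 & 3 & 2 & 2
\end{tabular}
\end{center}
Every vertex of $X$ is at distance less than $\ell_0$ from a branch vertex of $X$. So $X$ contains no further branch vertex of $H$. Since $H \ne X$, some leaf of $X$ has a neighbor $w$ outside $X$. This leaf is not the short leg of $\tE_7$, because $\tE_6$ is absent in that case. Hence $H$ contains $F = X^+$.

The vertex $w$ is not a branch vertex. For $\tD_6$ this is the last item of Step 1, and otherwise it follows from the value of $\ell_0$. Thus only the leaves of $F$ have neighbors outside $F$, at most one each. In the last two columns, each branch vertex is moreover adjacent to a leaf of $H$. This proves the last row of the table. It follows that $\abs{N[F]} \le 14$, and \eqref{eqn:order} gives $n \le 979$.

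Let $b$ be the branch vertex of $F$ nearest to $w$, and put $Z = N(F) \cup \{b\}$. Then $G-Z$ is the disjoint union of $F-b$ and $R = G - N[F]$. The components of $F-b$ are Dynkin graphs with Coxeter number at most $10$. Since $\abs{R} \ge 263$, Lemma~\ref{lem:budget} shows that every component $Y$ of $R$ satisfies
\[
    \kappa(Y) - \abs{Y}/2 \le \beta - 2 - 263/2.
\]
The right side is at most $100.5$ in the first three columns and at most $351$ in the last two. The left side is at least $136$ if the Coxeter number of $Y$ exceeds $12$, the minimum being at $D_8$. It is at least $379.5$ if the Coxeter number exceeds $18$, the minimum being at $D_{11}$. We obtain $(z,c) = (5,12)$ or $(3,18)$.

\medskip\noindent\emph{Step 3: $H$ contains no graph from the table.} Now branch vertices are at distance at least $5$, and each is adjacent to a leaf. A cycle through a branch vertex would give a copy of $\tE_7$, and so would a branch vertex lying between two others. Hence $H$ is a tree with one or two branch vertices.

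We claim that $H$ contains $F = \tE_8^+$, the tree with legs of lengths $1$, $2$, $6$. With one branch vertex, this follows from $\rho(H) > 2$ and the absence of $\tE_7$. With two, $H$ is not a graph $\tD_r$, so some branch vertex has an outer leg of length at least $2$. The path through the other branch vertex supplies the leg of length $6$.

For this $F$ we have $\beta = 1240$. Let $Z$ be the set of branch vertices of $H$. The components of $G$ other than $H$ have $\kappa \le 1238$, so their Coxeter numbers are at most $30$. Each component of $H-Z$ is a path. As $N[F]$ lies within distance $7$ of the branch vertex of $F$, all but at most $7$ vertices of this path form a subpath outside $N[F]$. Since $\kappa(P_{24}) = 1300$, the path has at most $30$ vertices. We obtain $(z,c) = (2,31)$.

\medskip\noindent\emph{Step 4: the bound $2486$.} Only the situation of Step 3 needs attention. If $H = F$, then \eqref{eqn:order} gives $n \le 10+2476$. Otherwise choose $v \in N(F)$. The entries of $y$ on $F$ are
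\[
    30,\ 61,\ 93,\ 126,\ 160,\ 195,\ 231,\ 153,\ 76,\ 115.
\]
Giving $v$ the weight $15$ produces a vector with sum $1255$ and $q \ge 1240 + 900 - 450$. Then $\beta < 932$, and $n \le 44+1860$.

Conversely, let $G$ be $\tE_8^+$ together with $2476$ isolated vertices. Its second eigenvalue is less than $2$, and $f_G(2) = 1240 - 1238 = 2$. So $M \succeq 0$ by Lemma~\ref{lem:kernel}. Every nontrivial switching of $G$ creates a vertex of degree greater than $4$, so $G$ is $2$-exceptional.
\end{proof}

\section{Concluding remarks} \label{sec:open}

\subsection{Finiteness of exceptional graphs}

Call a graph $F$ \emph{$\lambda$-critical} if $\rho(F) > \lambda$ while every proper induced subgraph has spectral radius at most $\lambda$. We use two published results. Jiang and Polyanskii \cite[Theorem~1]{JP20} proved that there are finitely many $\lambda$-critical graphs if and only if $\lambda$ satisfies the condition of Theorem~\ref{thm:finite}. By \cite[Theorem~2.1]{JTYZZ21}, there is $\Delta = \Delta(\lambda)$ such that every graph with $M \succeq 0$ is switching equivalent to a graph of maximum degree at most $\Delta$.

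\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose there are finitely many $\lambda$-critical graphs. Let $G$ be $\lambda$-exceptional, switched to have maximum degree at most $\Delta$. It has a $\lambda$-critical induced subgraph $F$. Let $y$ be a unit eigenvector of $F$ for $\rho(F)$, and let $r = \abs{G - N[F]}$. If $r>0$, extend $y$ by the constant $-\one^\top y/r$ on $G - N[F]$ and by zero on $N(F)$. The resulting vector is orthogonal to $\one$. Testing $M$ on it gives $\rho(F) - \lambda \le \lambda\abs{F}/r$. Hence
\[
    \abs{G} \le (\Delta+1)\abs{F} + \frac{\lambda\abs{F}}{\rho(F) - \lambda},
\]
which is bounded because there are finitely many choices of $F$.

For the converse, we show that every $\lambda$-critical graph $F$ of sufficiently large order $n$ is itself $\lambda$-exceptional. Delete a vertex at which a unit eigenvector for $\rho(F)$ has square at most $1/n$. This gives $\lambda \ge \rho(F)(n-2)/(n-1)$, so $\rho(F) \le \lambda + 1/2$ for large $n$.

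Write an arbitrary vector as $y = y_+ - y_-$, where $y_\pm \ge 0$ have disjoint supports. If neither support is all of $V(F)$, then criticality gives
\[
    y^\top(\lambda I - A)y = y_+^\top(\lambda I - A)y_+ + y_-^\top(\lambda I - A)y_- + 2y_+^\top Ay_- \ge 0.
\]
Otherwise all entries of $y$ have the same sign, and $(\one^\top y)^2 \ge y^\top y \ge 2y^\top(A - \lambda I)y$. In both cases $y^\top M(F)y \ge 0$.

Finally, $F$ has maximum degree at most $(\lambda+1/2)^2$. A nontrivial switching therefore creates a vertex of degree at least $n/2 - (\lambda+1/2)^2$, which exceeds $\lambda^2$ for large $n$. So no graph in the switching class of $F$ has spectral radius at most $\lambda$.
\end{proof}

\subsection{The remaining angles}

Our results stop short of all $\alpha > 1/5$. For the finitely many inadmissible $t$, and in particular for $t = 10$ and $t = 12$, we do not determine $N_{\alpha_t}(d)$ in low dimensions. Some values of $t$ must be excluded from Theorem~\ref{thm:main}. Its formulas fail for $t = 6$ by \cite{LS73} and for $t = 8$ by \cite{GJTW26}. They also fail for $t = 12$: the incidence graph of the projective plane of order $3$ has second eigenvalue $\sqrt3$ with multiplicity $12$, so it gives $26$ lines in $\R^{14}$, whereas the formula gives $17$. We have not tried to optimize the constant $2^{128}$.

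\begin{problem}
Determine all $t \ge 5$ for which the formulas of Theorem~\ref{thm:main} fail in some dimension.
\end{problem}

\end{document}
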